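# Rigorous Phase Structure of the Random Z(2) Higgs Lattice Gauge Theory in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Z(2) lattice gauge theory whose Higgs coupling $c_1$ and gauge coupling $c_2$ have wrong signs with probabilities $p_1$ and $p_2$. We prove four results.

(i) Averaged Wilson loops and lines are bounded by those of the pure model at strictly weaker couplings. For $p_1=p_2=p$ the reduction is at least linear in $p$.

(ii) At weak disorder there is a Coulomb phase and a single Higgs–confinement phase, both reaching arbitrarily large $c_2$. The free energy is smooth in each. The volume-independent term of the averaged $\log Z$ is $\log4$ in the first and $0$ in the second, so a transition separates them.

(iii) For $p_2\le0.01$ and large $c_2$, the eight topological sectors of the Coulomb phase persist beyond the pure Ising critical coupling, by an amount at least proportional to $p_1$.

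(iv) Plaquette disorder alone enforces a Harris-type inequality for the full specific heat.

## 1. Introduction

Quenched impurities can displace a phase boundary, change its critical behavior, or remove it. In gauge systems this has a practical side. The threshold of the toric code with faulty measurements is a transition of the three-dimensional random-plaquette gauge model [2], located numerically near $p=0.033$ [3].

Doi, Hamano, Kakisako, Takada and Matsui [1] added a Higgs field with random link signs to that model. From mean field theory and simulations they concluded that disorder shrinks the Higgs region, and that the first-order Higgs–confinement transition is gone at $p\simeq0.01$. Bonati and Vicari [4] recently simulated the case $p_1=0$. They found two phases, and concluded that plaquette disorder is irrelevant on the Coulomb–Higgs line.

To our knowledge, the rigorous results with both couplings present concern the pure model. Its analyticity regions are classical [5], and Stahl et al. [6] proved that it has long-lived topological sectors at small $c_1$ and large $c_2$. These proofs use convergent expansions. With wrong signs such expansions fail, since a defect can gain an energy proportional to $c_2$, and the Griffiths inequalities are lost as well. For frustrated Ising models, Newman [8] proved domination by the ferromagnet, and Campanino and De Santis [9] obtained strict inequalities between critical points.

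Here we establish the phase structure of the random gauge–Higgs model. Section 2 defines the model. Section 3 proves a rigorous counterpart of the mean-field rescaling of couplings in [1]. Section 4 constructs the two phases and bounds the shift of the Coulomb–Higgs boundary. Section 5 treats the specific heat and its consequence for [4]. Section 6 discusses what remains open.

## 2. The Model

The lattice is the torus $(\mathbb Z/L\mathbb Z)^3$, with $L\ge3$ and $V=L^3$. Sites carry $S_x=\pm1$ and links carry $U_l=\pm1$. For $l=(x,y)$ put $\sigma_l=S_xU_lS_y$, and for a link set $\gamma$ put $\sigma_\gamma=\prod_{l\in\gamma}\sigma_l$. These observables include all Wilson loops and lines.

A sample $\xi=(\eta,\tau)$ consists of independent signs $\eta_l$ on links and $\tau_P$ on plaquettes. They equal $-1$ with probabilities $p_1,p_2\in[0,\frac12]$ respectively. A *cell* $j$ is a link or a plaquette, with coupling $c_j=c_1\ge0$ or $c_j=c_2\ge0$. We define

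$$s_l=\eta_l\sigma_l,\qquad s_P=\tau_P\sigma_{\partial P},\qquad A=\sum_jc_js_j,\qquad Z=\sum_\sigma e^{A}.$$

Brackets denote thermal averages and a bar denotes the sample average. Put $\Phi_L=\overline{\log Z}$ and $f=\lim\Phi_L/V$. The limit exists by the usual subadditivity argument.

We write $c_I\simeq0.2217$ for the critical coupling of the cubic Ising model. Distances are in the maximum norm, $B(x,r)$ is the cube of radius $r$ about $x$, and $B(r)=B(0,r)$. The lowest corner of a cell is its base site. Constants $K,a>0$ are independent of $L$ and may change from line to line.

Gauge symmetry makes plaquette disorder act on links too. Let

$$q=\min\{p_2,\max(p_1,p_2^4)\},$$

so that $q=p$ when $p_1=p_2=p$.

**Lemma 1.** *Let $p_2>0$. For each cell $j$ there is an involution $T_j$ of the samples with $w_j:=\mathrm{Prob}(T_j\xi)/\mathrm{Prob}(\xi)\in[q,1/q]$. After a relabeling of configurations, $T_j$ reverses $s_j$ and leaves every other $s_k$ unchanged.*

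*Proof.* For a plaquette, reverse $\tau_P$. For a link, reverse $\eta_l$ if $p_1\ge p_2^4$. Otherwise reverse $\tau$ on the four plaquettes containing $l$, and relabel $\sigma_l\to-\sigma_l$. ∎

In particular,

$$\frac{Z(T_j\xi)}{Z(\xi)}=R_j:=\cosh2c_j-\langle s_j\rangle\sinh2c_j\in[e^{-2c_j},e^{2c_j}].\tag{2.1}$$

## 3. Comparison Theorem for a System with Wrong Signs

### 3.1 The pure system

We use the link–plaquette random-cluster representation [7]. Put $v_j=e^{2c_j}-1$ and discard cells with $v_j=0$. Expanding $e^{c_j(s_j+1)}=1+v_j\mathbf 1[s_j=1]$ introduces a random set $\omega$ of open cells. Given $\omega$, the field $\sigma$ is uniform on the solutions of $s_j=1$, $j\in\omega$.

Regard a link, or the boundary of a plaquette, as a vector in $\mathbb F_2^{\rm links}$. The number of solutions is then $2^{3V-\mathrm{rk}\,\omega}$ or $0$. With $n(\omega)=|\omega|-\mathrm{rk}\,\omega$, define

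$$\pi_{u,\theta}(\omega)\propto\theta^{n(\omega)}\prod_{j\in\omega}u_j .$$

The pure model gives $\pi_{v/2,2}$. Under $\pi_{u,\theta}$ the odds of opening $j$ are $\theta u_j$ if $j$ is spanned by the other open cells, and $u_j$ otherwise.

Write $\mu\preceq\pi$ if every increasing event is at most as likely under $\mu$ as under $\pi$. We use Holley's criterion [11] in the following form. Let $\pi$ be positive, and let the support of $\mu$ be closed under taking subsets. If the opening odds of $\mu$ at $\omega$ never exceed those of $\pi$ at any $\omega'\supset\omega$, then $\mu\preceq\pi$.

**Lemma 2.** *Consider a finite family of vectors over $\mathbb F_2$, each spanned by at most five others. Let $\mu$ be a law on its subsets, with support closed under taking subsets, and let $0\le\varepsilon\le1$. Suppose the opening odds of $\mu$ are at most $v_j/(1+\varepsilon)$ when $j$ is spanned and at most $v_j/2$ otherwise. Then $\mu\preceq\pi_{v'/2,2}$, where*

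$$v_j'=v_j(1+\varepsilon)^{-\kappa},\qquad \kappa=e^{-1}\Big[(1-e^{-1})\min_j\frac{v_j}{v_j+4}\Big]^5 .\tag{3.1}$$

*Proof.* Holley's criterion gives $\mu\preceq\pi_{v/2,\theta_0}$ with $\theta_0=2/(1+\varepsilon)\ge1$. For $\theta\in[\theta_0,2]$ put $u_j=\frac12v_j(\theta_0/\theta)^\kappa\ge v_j/4$ and $\pi=\pi_{u,\theta}$. For a nonempty increasing event $I$,

$$\frac{d\,\pi(I)}{d\log\theta}=\mathrm{Cov}(\mathbf 1_I,n)-\kappa\,\mathrm{Cov}(\mathbf 1_I,|\omega|).\tag{3.2}$$

It suffices to show that this is nonnegative. We use the coupled chains of Bezuidenhout, Grimmett and Kesten [10].

Run heat-bath chains $\omega$ for $\pi$ and $\tilde\omega$ for $\pi(\cdot|I)$, with common rate-one clocks and common uniform variables. The odds are increasing, and conditioning on $I$ only forbids closings. Hence $\omega\subset\tilde\omega$ is preserved, and there is a stationary law $\mathsf P$ with this property. For any $F$,

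$$\mathrm{Cov}(\mathbf 1_I,F)=\pi(I)\,\mathsf E[F(\tilde\omega)-F(\omega)].$$

Moreover, $n(\tilde\omega)-n(\omega)$ is at least the number of $j\in\tilde\omega\setminus\omega$ that are spanned by $\omega$.

Fix $j$ and at most five other cells spanning it. Consider the event that, during the time interval $[0,1]$, $j$ is not updated, while each of these cells is updated and its last uniform variable is below $\min_kv_k/(v_k+4)$. This event has probability at least $\kappa$ and is independent of the initial state. It leaves those cells open in both chains. By stationarity,

$$\mathsf P(j\in\tilde\omega\setminus\omega,\ j\text{ spanned by }\omega)\ge\kappa\,\mathsf P(j\in\tilde\omega\setminus\omega).$$

Summing over $j$ shows that (3.2) is nonnegative. ∎

### 3.2 The random system

Let $\bar\mu$ be the sample average of the law of $\omega$.

**Theorem 1.** *Let $p_2>0$ and $c_2>0$. With $\kappa$ as in (3.1), define $c_1',c_2'$ by*

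$$e^{2c_i'}-1=(e^{2c_i}-1)\big(1+q\,e^{-2\max(c_1,c_2)}\big)^{-\kappa}.$$

*Then $\bar\mu$ is dominated by the pure random-cluster measure at $(c_1',c_2')$. For every $L$ and every link set $\gamma$,*

$$\overline{|\langle\sigma_\gamma\rangle|}\le\langle\sigma_\gamma\rangle^{\rm pure}_{c_1',c_2'} .$$

*Proof.* We have $\bar\mu(\omega)\propto2^{-\mathrm{rk}\,\omega}H(\omega)\prod_{j\in\omega}v_j$. Here $H(\omega)$ is the sum of $\mathrm{Prob}(\xi)/Z(\xi)$ over the samples in which the constraints of $\omega$ are solvable.

If $j$ is not spanned by $\omega$, adding it does not affect solvability, so the odds are $v_j/2$.

If $j$ is spanned, pair the samples counted in $H(\omega)$ by $T_j$. In exactly one member of each pair, $\omega\cup\{j\}$ is solvable. By Lemma 1 and (2.1), the other member has at least $\varepsilon=qe^{-2\max(c_1,c_2)}$ times its weight. The odds are therefore at most $v_j/(1+\varepsilon)$, and Lemma 2 applies.

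Given $\omega$, the variable $\sigma_\gamma$ is constant if $\gamma$ is spanned by $\omega$, and has mean zero otherwise. So $|\langle\sigma_\gamma\rangle|$ is at most the probability of this increasing event, with equality in the pure model. ∎

For positive couplings, $c_i'\le c_i-aq$ with $a$ locally uniform. This has two consequences.

* For $c_1=0$ the value of $p_1$ plays no role, so we may take $q=p_2$. The pure model obeys the area law for $c_2<c_G=-\frac12\log\tanh c_I$ [17]. Hence the random model obeys it for $c_2<c_G+ap_2$.
* Let $c_1^{\rm perc}(c_2)$ be the coupling at which open links begin to percolate. It marks the Higgs region geometrically, although it need not be a thermodynamic transition at every $c_2$. The pure measure increases in both couplings. So for **every** $c_2>0$, disorder raises $c_1^{\rm perc}$ by at least $a(c_2)\,q$.

## 4. The Phase Structure

### 4.1 The global picture

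Fix $p_1,p_2$. Call $(c_1,c_2)$ *regular* if, in some neighborhood, $f$ is $C^1$ and $\nabla_c(\Phi_L-Vf)\to0$ uniformly. In other words, the energy densities are continuous and have finite-size corrections $o(1/V)$. Any other point is called a *transition point*.

**Theorem 2.** *There are constants $c^*<\infty$ and $p^*>0$, and for each $0<b<c_I$ constants $c_b<\infty$ and $p_b>0$, for which the following holds in the regions*

* *(A) confinement: $12\tanh c_2<1$, with any $c_1,p_1,p_2$;*
* *(B) Higgs: $c_1>c^*$ and $p_1,p_2<p^*$, with any $c_2\ge0$;*
* *(C) Coulomb: $c_1<b$, $c_2>c_b$ and $p_2<p_b$, with any $p_1$.*

*In each region every point is regular, $f$ is $C^\infty$ in $(c_1,c_2,p_1,p_2)$, and locally uniformly*

$$\Phi_L=Vf+g+O(e^{-aL^{1/4}}),\qquad g=\begin{cases}0&\text{in (A) and (B)},\\ \log4&\text{in (C)}.\end{cases}$$

*At fixed $p_1,p_2$, every continuous path from (C) to (A) or (B) contains a transition point.*

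Regions (A) and (B) overlap. Thus Higgs–confinement complementarity survives weak disorder, and no transition of finite order occurs for $c_1>c^*$, however large $c_2$ is. We claim smoothness rather than analyticity, as is usual where Griffiths singularities may occur [18].

### 4.2 Set-up of the proof

Identify $\sigma$ with the link set $u=\{l:\sigma_l=-1\}$, and add sets modulo 2. Its flux $du$ is the set of plaquettes with $\sigma_{\partial P}=-1$. Write $\eta(u)$ and $\tau(F)$ for the sums of signs over a set. The weight of $u$ is proportional to $e^{-2c_1\eta(u)-2c_2\tau(du)}$.

View plaquettes as links of the dual lattice. A plaquette set is *closed* if all its degrees are even, and *exact* if it equals some $du$. A *loop* is a connected closed set.

A loop of size $k$ with a contractible Euler tour has a *filling*: it equals $d\gamma$ with $|\gamma|\le k^2$ and $\gamma$ within distance $k$ of it. Indeed, sorting the steps of the tour by axis takes at most $k^2$ transpositions, each sweeping one dual square, and the sorted tour vanishes modulo 2. This applies if $k<L$, or if the loop lies in a cube smaller than the torus.

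For each notion of adjacency below, at most $\lambda^k$ connected sets of size $k$ contain a given cell, where $\lambda$ is an absolute constant.

Put $\rho=\lfloor L/100\rfloor$. Couple the samples on the tori of sides $L$ and $L+1$ so that they agree in $B(30\rho)$. For $O=\sigma_l$ or $\sigma_{\partial P}$ based at the origin, we shall prove

$$\overline{|\langle O\rangle_L-\langle O\rangle_{L+1}|}\le Ke^{-aL^{1/4}}.\tag{4.1}$$

**Lemma 3.** *Suppose (4.1) holds uniformly on a compact four-dimensional box of parameters. Then on that box $f$ is $C^\infty$ and $|\nabla(\Phi_L-Vf)|\le Ke^{-aL^{1/4}}$.*

*Proof.* The four partial derivatives of $\Phi_L/V$ are

$$3\overline{\langle s_l\rangle},\qquad3\overline{\langle s_P\rangle},\qquad3\overline{\eta_l\log R_l},\qquad3\overline{\tau_P\log R_P}.$$

By (4.1), the difference $D_L$ between these gradients for $L$ and $L+1$ is $O(e^{-aL^{1/4}})$. Summing over sizes gives the gradient bound.

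Each fixed derivative of $D_L$ is at most polynomially large in $L$. This is because $c$-derivatives are cumulants of $O(V)$ bounded variables, and each $p$-derivative is a sum of $O(V)$ finite differences. The interpolation inequality $\|D_L\|_{C^k}\le K_k\|D_L\|_{C^0}^{1/2}\|D_L\|_{C^{2k}}^{1/2}$ then shows that $\sum_LD_L$ converges in every $C^k$. ∎

The next lemma is a disagreement argument of van den Berg's type [13]. Suppose a configuration is a set of *objects*, each having a set of sites as its *territory*. A *chain* is a sequence of distinct objects whose consecutive territories intersect.

**Lemma 4.** *Assume the following factorization. Whenever a configuration splits into two parts with disjoint territories, the first inside $B(20\rho)$, its weight is that of the second part times a factor depending only on the first, and this factor is the same on both tori.*

*Let $|O|\le1$ depend only on objects whose territories meet $B(\rho)$. Draw independent configurations on the two tori. Then $|\langle O\rangle_L-\langle O\rangle_{L+1}|$ is at most twice the probability that their objects together contain a chain from $B(\rho)$ to the outside of $B(20\rho)$.*

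*Proof.* If there is no such chain, exchange between the two configurations all objects reachable from $B(\rho)$. This is an involution that preserves the product weight and exchanges the two values of $O$. ∎

### 4.3 Study of the three regions

#### (A) Confinement

A link interacts with twelve others. Each changes its conditional law by at most $\tanh c_2$ in total variation. For $12\tanh c_2<1$, Dobrushin's comparison theorem [14] makes the influence of the boundary exponentially small in every sample. This gives (4.1).

#### (B) Higgs

The objects are the links of $u$. A link based at $x$ has territory $B(x,1)$, and two links are adjacent if their territories meet. Links of a common plaquette are adjacent, so Lemma 4 applies.

Erasing a component of $u$ can cost an energy proportional to $c_2$. We therefore keep the part of its flux that the disorder favors. Call a loop $\Lambda$ *bad* if $\tau(\Lambda)<0$. For a link set $\gamma$, let $\beta(\gamma)$ be the sum of $|\Lambda|^2$ over the bad components of $d\gamma$. If these components all have size less than $L$, then for every $c_2\ge0$,

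$$\mathrm P(\gamma\text{ is a union of components of }u)\le e^{-2c_1[\eta(\gamma)-\beta(\gamma)]}.\tag{4.2}$$

To prove this, let $\gamma^*$ be the sum of fillings of the bad components, and map $u$ to $u+\gamma+\gamma^*$. The map is injective. It removes from $du$ exactly the components of $d\gamma$ that are not bad, so $\tau(du)$ does not increase. It lowers $\eta(u)$ by at least $\eta(\gamma)-|\gamma^*|$. This gives (4.2).

Call a sample *tame* if it has no bad loop of size at least $L$, and every connected link set $\Gamma$ with $|\Gamma|\ge\rho$ has two properties:

1. At most $|\Gamma|/16$ of its links have the wrong sign.
2. Every family of disjoint bad loops, each containing a plaquette with a link in $\Gamma$, satisfies $\sum|\Lambda|^2\le|\Gamma|/8$.

**Lemma 5.** *If $p^*$ is small, a sample is tame with probability at least $1-Ke^{-aL^{1/4}}$.*

*Proof.* A loop of size $k$ is bad with probability at most $(2\sqrt{p_2})^k$. A link set of size $k$ violates property 1 with probability at most $(2p_1^{1/16})^k$. Union bounds dispose of large bad loops and of property 1.

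Suppose property 2 fails. Since $\sum_k1/(k(k+1))=1$, for some $k$ the family contains $N=\lceil|\Gamma|/(16k^4)\rceil$ loops of size $k$. Mark on each a plaquette with a link in $\Gamma$. A walk around a spanning tree of $\Gamma$ orders the marks so that their successive distances sum to at most $4|\Gamma|+2N\le66k^4N$.

For $M\ge1$, the number of sequences of $N$ lattice vectors with total length at most $MN$ is at most $e^N(\sum_ze^{-|z|/M})^N\le(KM^3)^N$. Disjoint loops are bad independently. So for given $k$ and $N$ the probability is at most

$$3V(Kk^{12})^N(2\lambda\sqrt{p_2})^{kN}\le3Ve^{-2kN},$$

provided $p^*$ is small. Finally $kN\ge(k^4N)^{1/4}\ge\frac12\rho^{1/4}$, and we sum over $k$ and $N$. ∎

Assume both samples are tame. By (4.2), a given connected $\Gamma$ with $|\Gamma|\ge\rho$ is a component of $u$ with probability at most $e^{-c_1|\Gamma|}$. Choose $c^*$ with $3\lambda e^{-c^*}\le\frac12$. Except with probability $Ke^{-aL}$, all components of both configurations $u,u'$ then have fewer than $\rho$ links.

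Suppose a chain as in Lemma 4 exists. Follow the components it visits until it leaves $B(10\rho)$. This gives unions $\gamma$ and $\gamma'$ of components of $u$ and $u'$ such that $\Gamma=\gamma\cup\gamma'$ is connected, lies in $B(20\rho)$, and has at least $\rho$ links. Tameness gives

$$\eta(\gamma)+\eta(\gamma')-\beta(\gamma)-\beta(\gamma')\ge\tfrac12|\Gamma|.$$

By (4.2) the pair has probability at most $e^{-c_1|\Gamma|}$. Each $\Gamma$ arises from at most $3^{|\Gamma|}$ pairs, so the total is at most $Ke^{-aL}$. This proves (4.1), uniformly in $c_2$.

#### (C) Coulomb

We now use the variables $(U,S)$ and sum over $S$. With $J_l=c_1\eta_lU_l$, this produces the factor

$$W(J)=2^{-V}\sum_S\exp\Big(\sum_{l=(x,y)}J_lS_xS_y\Big).$$

Let $\varphi$ be the flux of $U$.

**Lemma 6.** *For $b<c_I$ there are $K,m>0$ such that, for all $c_1\le b$ and all $\eta,U$,*

$$\log W=\sum_x\sum_{r=1}^\rho\Psi_{x,r}(\varphi)+O(Ve^{-m\rho}),\qquad|\Psi_{x,r}|\le\psi_r:=Ke^{-mr}.$$

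*Here $\Psi_{x,r}$ is an $L$-independent function of $\eta$ and $\varphi$ in $B(x,r)$. Up to $O(e^{-m\rho})$, the mean of $\sigma_l$ given $U$ is such a function in $B(x,\rho)$, where $x$ is the base of $l$.*

*Proof.* Consider Ising spins in $B(x,r)$ with couplings $|J_l|\le b$. We first show that changing the boundary spins changes $\langle S_xS_y\rangle$ by at most $Ke^{-mr}$, for $y$ adjacent to $x$. This is Newman's argument [8].

For either boundary condition, the opening odds of the random-cluster measure are bounded as in Holley's criterion by those of the wired ferromagnet at coupling $b$. Reveal the boundary cluster of the ferromagnet link by link, using common uniform variables for all three measures. The order is preserved at each step. At the end, the unexplored region is surrounded by closed links in all three, and its spins have the same law under both boundary conditions. For $b<c_I$, the wired boundary cluster reaches $x$ or $y$ with probability at most $Ke^{-mr}$ [12]. This proves the claim.

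Now write

$$\log W=\sum_l\int_0^1J_l\langle S_xS_y\rangle_{tJ}\,dt.$$

Approximate the terms based at $x$ by their values in $B(x,r)$ with free boundary conditions. The torus measure and the free measures are mixtures of fixed boundary conditions, so the error is $O(e^{-mr})$. Let $\Psi_{x,r}$ be the successive differences of these approximations. They are gauge invariant in a cube, so they depend on $U$ only through the flux there. The same approximation applies to $U_l\langle S_xS_y\rangle_J$. ∎

Changing the flux on $k$ plaquettes changes $\sum\Psi$ by at most $K_0k$, where $K_0=2\sum_r(2r+1)^3\psi_r$. All exact fluxes come from equally many gauge fields. Up to an error $Ke^{-aL}$, it therefore suffices to prove (4.1) for the flux gas

$$\mathrm P(\varphi)\propto\mathbf 1[\varphi\text{ exact}]\exp\Big(-2c_2\tau(\varphi)+\sum\Psi_{x,r}(\varphi)\Big),$$

with $O$ a function of the flux in $B(\rho)$.

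**Peierls estimate.** Removing an exact set $F$ from $\varphi$ gives

$$\mathrm P(F\subset\varphi)\le\min\{1,e^{K_0|F|-2c_2\tau(F)}\}.\tag{4.3}$$

Let $p_2\le p_0<\frac12$, and take $c_2$ so large that $t=\frac1{4c_2}\log\frac{1-p_0}{p_0}\le1$. Using $\min(1,X)\le X^t$, we obtain

$$\overline{\mathrm P(F\subset\varphi)}\le z^{|F|},\qquad z=2\sqrt{p_0(1-p_0)}\;e^{tK_0}.\tag{4.4}$$

We can make $z$ arbitrarily small by choosing first $p_b=p_0$ and then $c_b$.

The union of all components of $\varphi$ of size at least $\rho$ is exact, because the smaller components are. The averaged probability that this union is nonempty is thus at most

$$\exp\Big(3V\sum_{k\ge\rho}(\lambda z)^k\Big)-1\le Ke^{-aL}.\tag{4.5}$$

**Factorization.** Fix $r_0$. Given $\varphi$, place a *bond* $(x,r)$ independently for each $x$ and each $r_0<r\le\rho$, with probability $1-e^{-\Psi_{x,r}-\psi_r}\le2\psi_r$. Up to a constant, the joint weight retains the terms $\Psi_{x,r}$ with $r\le r_0$, and has a factor $e^{\Psi_{x,r}+\psi_r}-1$ for each bond present.

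The objects are the bonds, with territory $B(x,r)$, and the flux plaquettes, with territory $B(y,r_0+1)$ about the base site $y$. Objects with disjoint territories share no interaction term and no closedness constraint. Closed sets in $B(20\rho)$ are exact. Hence Lemma 4 applies.

**Chains.** Group the flux plaquettes into components, which by (4.5) may be assumed to have size less than $\rho$. A chain stopped on leaving $B(10\rho)$ then has territories whose diameters sum to at least $9\rho$.

Suppose a given chain uses the fluxes $F$ and $F'$ on the two tori. By (4.4), the average of the product of their probabilities is at most $z^{\max(|F|,|F'|)}\le z^{(|F|+|F'|)/2}$. So the chain has averaged probability at most $\prod\zeta(o)$, where $\zeta=z^{k/2}$ for a loop of size $k$ and $\zeta=2\psi_r$ for a bond.

Let $\mathrm{vol}(o)$ and $\mathrm{diam}(o)$ refer to the territory of $o$. Choose $r_0$ large and then $z$ small, so that for every site $y$,

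$$\sum_{o\text{ covering }y}\zeta(o)\,\mathrm{vol}(o)\,e^{m\,\mathrm{diam}(o)/4}\le\tfrac12,$$

where objects of both tori are counted. This is possible because the bonds contribute at most $K\sum_{r>r_0}r^6e^{-mr/2}$, while the contribution of the loops tends to zero with $z$.

Summing over the objects of the chain one at a time bounds the total by $|B(\rho)|e^{-9m\rho/4}\sum_{n\ge1}2^{-n}$. This proves (4.1).

#### Completion of the proof of Theorem 2

Lemma 3 gives smoothness and regularity. It also shows that $\Phi_L-Vf$ is constant, up to the stated error, on each of the connected sets (A)∪(B) and (C). It remains to evaluate it at one point of each.

At $c_2=0$ we have $Z=(2\cosh c_1)^{3V}$, so $g=0$.

At $c_1=p_2=0$ there are $2^{V-1}\cdot2^3$ flux-free configurations, so

$$Z=4\cdot2^Ve^{3Vc_2}\sum_{\varphi\text{ exact}}e^{-2c_2|\varphi|}.$$

For large $c_2$ this pure loop gas has a convergent cluster expansion [15]. The exactness constraint and the periodicity affect only loops and clusters of size at least $L$. The logarithm of the sum is therefore $V$ times a constant, plus $O(e^{-aL})$. Hence $g=\log4$.

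Finally, a path of regular points is covered by finitely many discs on which $\nabla_c(\Phi_L-Vf)\to0$ uniformly. Its two ends must have the same $g$. ∎

### 4.4 The shift of the Coulomb–Higgs boundary

In the pure model the Coulomb–Higgs line ends at $(c_1,c_2)=(c_I,\infty)$. We now show that link disorder carries topological order past $c_I$. The allowed disorder is explicit and includes the value $p_1=p_2=0.01$ simulated in [1].

**Theorem 3.** *There is an absolute constant $\delta>0$ with the following property. Let $c_1<c_I+\delta p_1$ and $p_2\le0.01$, and let $c_2$ be sufficiently large, depending on $c_1$ and $p_1$. For large $L$ there are eight disjoint sets $\Omega_h$ of configurations, $h\in\mathbb Z_2^3$, independent of the sample, such that no flip of a single $U_l$ or $S_x$ leads from one to another, and*

$$\overline{\big|\langle\mathbf 1_{\Omega_h}\rangle-\tfrac18\big|}\le Ke^{-aL}.$$

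*Proof.* **The sectors.** Suppose $\varphi$ contains no self-avoiding cycle of length at least $\rho$. Decompose it into cycles and flip $U$ on their fillings. The result is flux-free. Its three holonomies around the torus define $h$, and $\Omega_h$ is the set of such configurations with that value.

The value of $h$ does not depend on the decomposition. Indeed, each component of $\varphi$ lifts to a finite set in $\mathbb Z^3$. Two finite fillings of the lift differ by a finitely supported gauge transformation.

Suppose two such configurations differ at one link. Their decompositions can be chosen to agree except near that link. The corrected fields then agree beyond distance $3\rho$ from it, so they have the same $h$.

**Comparison.** Expand only the link terms as in Section 3, and sum over $S$. Regard the link $(x,y)$ as the vector $e_x+e_y\in\mathbb F_2^{\rm sites}$, which is spanned by three other links. Condition on $\tau$ and $U$, but average over $\eta$.

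Reversing $\eta_l$ as in the proof of Theorem 1 verifies the hypothesis of Lemma 2 with $\varepsilon=p_1e^{-2c_1}$. For $p_1=0$ the hypothesis is immediate. So the conditional law of $\omega$ is dominated by the pure Ising random-cluster measure at a coupling $c_1'\le c_1$ that is **independent of $c_2$, $\tau$ and $U$**. On $[c_I,c_I+1]$ we have $c_1'\le c_1-\delta p_1$ with an absolute $\delta\in(0,1]$. Thus $c_1'<c_I$ under our hypothesis. If $c_1=0$, then $\omega$ is empty and we put $c_1'=0$.

For a link set $\gamma$, let $E_\gamma$ be the decreasing event that every open cycle meets $\gamma$ an even number of times. In the pure Ising model, its probability is the ratio of the partition functions with and without reversed couplings on $\gamma$. Lemma 6 therefore gives

$$\mathrm P(E_\gamma\mid\tau,U)\ge\exp(-K_0|d\gamma|-Ke^{-aL}).\tag{4.6}$$

On $E_\gamma$, flipping $U$ on $\gamma$ does not change the number of spin configurations compatible with $\omega$.

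**Long cycles are rare.** Put $F=d\gamma$. The last observation gives $\mathrm P(F\subset\varphi,\,E_\gamma)\le e^{-2c_2\tau(F)}$ in every sample. Average over $\eta$ and use (4.6). This yields (4.3) for the $\eta$-averaged measure, after enlarging $K_0$, and hence (4.4).

With $p_0=0.01$ we have $2\sqrt{p_0(1-p_0)}<\frac15$, so $z<\frac15$ for large $c_2$. We count cycles as in [2]: at most $6V5^{k-1}$ self-avoiding cycles have length $k$. If $\varphi$ contains one of length at least $\rho$, extend it to a cycle decomposition of $\varphi$. The union of the cycles of length at least $\rho$ is exact. As in (4.5), the complement of $\bigcup_h\Omega_h$ has averaged probability at most $Ke^{-aL}$.

**Equal weights.** Take $\gamma$ flux-free with holonomy $h+h'$. Flipping $U$ on $\gamma$ maps $\Omega_h$ onto $\Omega_{h'}$ and preserves weights on $E_\gamma$. In each sample the two probabilities therefore differ by at most $\mathrm P(E_\gamma^c)$. By (4.6) its average is at most $Ke^{-aL}$. ∎

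Every passage between sectors crosses a set of exponentially small weight. By the bottleneck bound, the Metropolis mixing time is at least $e^{aL}$ for all but an exponentially small fraction of samples. This extends the theorem of [6] from the pure model at small $c_1$ to the random model with any $c_1<c_I+\delta p_1$.

## 5. The Specific Heat at a Transition

Let $G_{jk}=\langle s_js_k\rangle-\langle s_j\rangle\langle s_k\rangle$ and $X=\langle A\rangle-\overline{\langle A\rangle}$. Define

$$C=\frac1V\sum_{j,k}c_jc_k\overline{G_{jk}},\qquad\Delta=\frac{\overline{X^2}}V,\qquad\chi=\frac1V\sum_{j,k}\overline{G_{jk}^2}.$$

Thus $C$ is the specific heat measured in [1,4], and $\Delta$ is the sample-to-sample variance of the energy divided by $V$.

**Theorem 4.** *Let $p_2>0$, with $p_1=0$ allowed. For all $L$ and all couplings,*

$$C\le K\Big(1+\sqrt{\Delta\,(1+\chi)}\Big),$$

*where $K$ depends only on $q$ and on an upper bound for $c_1,c_2$.*

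*Proof.* Omit cells with $c_j=0$. By Lemma 1, for $k\ne j$,

$$\langle s_k\rangle\circ T_j-\langle s_k\rangle=-\frac{\sinh2c_j}{R_j}\,G_{jk}.\tag{5.1}$$

Consequently

$$R_j\,(X\circ T_j-X)=-\sinh(2c_j)\sum_kc_kG_{jk}+O(1).\tag{5.2}$$

Put $y_j=w_j/R_j-R_j$, which is bounded. Since $R_j\circ T_j=1/R_j$, the substitution $\xi\to T_j\xi$ gives, for any function $F$ of the sample,

$$\overline{R_j(F\circ T_j-F)}=\overline{y_jF}.\tag{5.3}$$

Multiply (5.2) by $c_j/\sinh2c_j\le\frac12$, sum over $j$, and average. This yields

$$VC=-\overline{XY}+O(V),\qquad Y=\sum_j\frac{c_j}{\sinh2c_j}\,y_j.$$

By the Cauchy–Schwarz inequality, it remains to show that $\overline{Y^2}\le KV(1+\chi)$.

Let $Q_jF=\frac{w_j}{1+w_j}(F-F\circ T_j)$. This is the orthogonal projection onto the complement of the $T_j$-invariant functions. By (5.3), $Q_jy_j=y_j$.

Suppose $T_j$ and $T_k$ reverse disjoint sets of signs. Then $w_j\circ T_k=w_j$, and $Q_j$ commutes with $Q_k$. Hence $\overline{y_jy_k}=\overline{(Q_ky_j)(Q_jy_k)}$. By (5.1),

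$$|Q_ky_j|\le|y_j\circ T_k-y_j|\le K|G_{jk}|,$$

so $|\overline{y_jy_k}|\le K\overline{G_{jk}^2}$. For each $j$, only boundedly many $k$ fail the disjointness condition. Summing over $j$ and $k$ finishes the proof. ∎

In particular, **$C$ cannot diverge while $\chi$ stays bounded and $\Delta=O(1+C)$.**

This is a form of the Harris criterion, related to the variance bounds of Wehr and Aizenman [16]. The theorem of Chayes, Chayes, Fisher and Spencer [16] concerns changes in the law of the disorder. Theorem 4 concerns the temperature at fixed $p$, and it controls the link energy even when the links are not random.

Its translation into critical exponents relies on standard scaling, which we do not prove. Suppose the disorder were irrelevant at a transition with the Ising exponent $\nu\simeq0.63$. Scaling would then give three statements:

* $C$ diverges like $L^{2/\nu-3}$.
* $\Delta=O(C)$.
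* $\chi$ is bounded, since $G_{jk}^2$ decays with the summable power $4(3-1/\nu)\simeq5.65$ of the distance.

Theorem 4 excludes this combination for every $p_2>0$. Under these scaling assumptions, the Ising behavior reported in [4] on the Coulomb–Higgs line cannot be asymptotic. The effective link disorder in Lemma 1 is only of order $p_2^4$, which suggests why a crossover is hard to see at $p_2\simeq0.01$.

## 6. Conclusion and Discussion

The weakly random Z(2) Higgs model has a Coulomb phase and a connected Higgs–confinement phase. A quantized term of the quenched free energy distinguishes them and forces a transition between them. The shrinking of the Higgs region observed in [1] now holds, relative to the pure model, in two precise forms with linear lower bounds. Theorem 1 gives it for the percolation boundary at every $c_2$. Theorem 3 gives it for the topological sectors at large $c_2$, measured from the pure endpoint $c_I$.

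For information storage, the useful phase is the Coulomb phase. In region (B) the reversed links form only small clusters and carry no nontrivial holonomy. This argues against the topological memory in the Higgs phase that was anticipated in [1].

Several questions remain open. The constants in Theorem 2 are far from optimal. We compare each $p$ with $p=0$, and do not prove monotonicity in $p$. At weak disorder, Theorem 2 confines any first-order Higgs–confinement line to $c_1\le c^*$ and $\tanh c_2\ge1/12$, but it does not determine the concentration at which that line disappears. The estimate $p\simeq0.01$ of [1] for this concentration remains numerical.

## References

1. S. Doi, R. Hamano, T. Kakisako, K. Takada, T. Matsui, arXiv:0902.0142.
2. E. Dennis, A. Kitaev, A. Landahl, J. Preskill, J. Math. Phys. 43 (2002) 4452.
3. C. Wang, J. Harrington, J. Preskill, Ann. Phys. 303 (2003) 31; T. Ohno, G. Arakawa, I. Ichinose, T. Matsui, Nucl. Phys. B 697 (2004) 462.
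4. C. Bonati, E. Vicari, arXiv:2602.15418.
5. K. Osterwalder, E. Seiler, Ann. Phys. 110 (1978) 440; E. Fradkin, S. Shenker, Phys. Rev. D 19 (1979) 3682; R. Marra, S. Miracle-Solé, Commun. Math. Phys. 67 (1979) 233.
6. C. Stahl, B. Placke, V. Khemani, Y. Li, arXiv:2601.06010.
7. S. Eldridge, M. P. Forsström, B. Schweinhart, arXiv:2602.22199.
8. C. M. Newman, *Topics in Disordered Systems*, Birkhäuser, 1997.
9. M. Campanino, mp_arc 98-65; E. De Santis, Electron. J. Probab. 6 (2001), no. 6.
10. C. Bezuidenhout, G. Grimmett, H. Kesten, Commun. Math. Phys. 158 (1993) 1; G. Grimmett, J. Stat. Phys. 78 (1995) 1311.
11. R. Holley, Commun. Math. Phys. 36 (1974) 227; H.-O. Georgii, O. Häggström, C. Maes, in *Phase Transitions and Critical Phenomena*, vol. 18, 2001.
12. H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. of Math. 189 (2019) 75.
13. J. van den Berg, Commun. Math. Phys. 152 (1993) 161.
14. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988, Chapter 8.
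15. R. Kotecký, D. Preiss, Commun. Math. Phys. 103 (1986) 491.
16. A. B. Harris, J. Phys. C 7 (1974) 1671; J. T. Chayes, L. Chayes, D. S. Fisher, T. Spencer, Phys. Rev. Lett. 57 (1986) 2999; J. Wehr, M. Aizenman, J. Stat. Phys. 60 (1990) 287.
17. F. Wegner, J. Math. Phys. 12 (1971) 2259; J. L. Lebowitz, C.-E. Pfister, Phys. Rev. Lett. 46 (1981) 1031.
18. H. von Dreifus, A. Klein, J. F. Perez, Commun. Math. Phys. 170 (1995) 21.
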